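\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\title{Forcing a rainbow triangle:\\ a short proof of the density theorem for Gallai colouring templates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G_1,G_2,G_3$ be graphs on a common vertex set. Falgas-Ravry, Markstr\"om and R\"aty determined which triples of edge densities force a rainbow triangle, that is, a triangle taking one edge from each $G_i$. Their proof treats two ranges of densities by separate arguments. It relies on structural results of Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal, and on an inequality verified by computer.

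We give a short, self-contained proof of the full theorem. A single count along a maximum matching covers both ranges, and the optimisation that remains takes a few lines of algebra.
\end{abstract}

{\small\textbf{Keywords:} rainbow triangles, Mantel's theorem, Gallai colouring templates, double counting}

\section{Introduction}
By Mantel's theorem~\cite{Mantel}, an $n$-vertex graph with more than $n^2/4$ edges contains a triangle. This paper concerns the version of the problem in which the three sides of the triangle must come from three given graphs. For the wider family of such questions, see the survey~\cite{SWW}.

\begin{definition}[Colouring templates]
A \emph{template} is a triple $\mathbf G=(G_1,G_2,G_3)$ of graphs on a common set $V$ of $n\geq1$ vertices. The edges of $G_i$ are said to have \emph{colour} $i$, so a pair of vertices may have several colours. A \emph{rainbow triangle} consists of vertices $u,v,w$ with $uv\in G_1$, $vw\in G_2$ and $wu\in G_3$. A template without one is a \emph{Gallai template}. We write $|G_i|$ for the number of edges of $G_i$ and $\rho_i:=2|G_i|/n^2$ for its \emph{density}.
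\end{definition}

Keevash, Saks, Sudakov and Verstra\"ete~\cite{KSSV} showed that a large Gallai template has $|G_1|+|G_2|+|G_3|\leq 2\binom n2$, which is attained by two complete graphs and an empty one. Diwan and Mubayi~\cite{DM} asked how large the smallest of the three graphs can be. The answer involves the constant $\tau:=(4-\sqrt7)/9$, a root of $9\tau^2-8\tau+1=0$.

\begin{theorem}[Aharoni, DeVos, Gonz\'alez Hermosillo de la Maza, Montejano and \v{S}\'amal~\cite{ADMMS}]\label{thm:symmetric}
A template with $\rho_1,\rho_2,\rho_3>(1+\tau^2)/2$ contains a rainbow triangle.
\end{theorem}

The template $\mathbf F$ below, with $b$ and $c$ close to $\tau n$, shows that this is sharp. The template $\mathbf H$ comes from~\cite{FMR}. Its case $c=0$ had been used by Frankl, Gy\H{o}ri, He, Lv, Salia, Tompkins, Varga and Zhu~\cite{FGH} to refute a conjecture of Frankl~\cite{Frankl} on the product $|G_1||G_2||G_3|$.

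\begin{construction}[The templates $\mathbf F$ and $\mathbf H$]
Let $V=A\sqcup B\sqcup C$, with parts of sizes $a,b,c$. Write $S^{(2)}$ for the set of pairs inside $S$, and $(S,T)^{(2)}$ for the set of pairs between $S$ and $T$. Define $\mathbf F(a,b,c)$ and $\mathbf H(a,b,c)$ by
\begin{align*}
F_1&:=A^{(2)}\cup B^{(2)}, & F_2&:=A^{(2)}\cup C^{(2)}, & F_3&:=V^{(2)}\setminus A^{(2)},\\
H_1&:=V^{(2)}\setminus (A,B)^{(2)}, & H_2&:=A^{(2)}, & H_3&:=(B\cup C)^{(2)}\cup(A,B)^{(2)}.
\end{align*}
\end{construction}

Aharoni et al.~\cite[Problem 1.3]{ADMMS} asked what happens when each colour has its own threshold.

\begin{definition}[Forcing triple]
Call $(\alpha_1,\alpha_2,\alpha_3)\in[0,1]^3$ \emph{forcing} if, for all large $n$, no $n$-vertex Gallai template has $|G_i|>\min\bigl(\alpha_in^2/2,\binom n2-1\bigr)$ for $i=1,2,3$.
\end{definition}

Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR} answered this question. From their answer they also deduced the asymptotic maximum of $|G_1||G_2||G_3|$, which had been conjectured in~\cite{FGH}.

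\subsection{Results}
We give a short proof of the main theorem of~\cite{FMR}. Its statement involves the following regions. Put $\varphi(t):=t^2+(1-t)^2$.

\begin{definition}
A \emph{canonical representation} of $(\alpha_1,\alpha_2)$ is a triple $(x,y,z)$ of non-negative reals with
\[x+y+z=1,\qquad x\geq\tfrac12,\qquad \alpha_1=x^2+y^2,\qquad \alpha_2=x^2+z^2.\]
Let $\mathcal R_1$ be the set of $(\alpha_1,\alpha_2)\in(0,1]^2$ with\footnote{The same inequalities on $[0,1]^2$ admit one more point, $(1,0)$. It has no canonical representation, and it falls under part (c) of Theorem~\ref{thm:main}.}
\[\max\Bigl(1-\alpha_2,\ \tfrac{1+\tau^2}{2},\ \alpha_2\Bigr)\leq\alpha_1\leq\varphi(\sqrt{\alpha_2}).\]
Each such pair has exactly one canonical representation (Proposition~\ref{prop:canonical}). Let $\mathcal R_1'$ consist of the pairs in $\mathcal R_1$ for which $2x^2+z^2\geq1$. Let $\mathcal R_2$ be the set of $(\alpha_1,\alpha_2)\in[0,1]^2$ with
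\[\alpha_1\geq\max\bigl(2-2\sqrt{\alpha_2},\ \varphi(\sqrt{\alpha_2})\bigr).\]
\end{definition}

\begin{theorem}[Falgas-Ravry, Markstr\"om and R\"aty~\cite{FMR}]\label{thm:main}
There is an absolute constant $K\geq1$ such that the following hold whenever $1\geq\alpha_1\geq\alpha_2\geq0$.
\begin{enumerate}[(a)]
\item Suppose $(\alpha_1,\alpha_2)\in\mathcal R_1'$ has canonical representation $(x,y,z)$, and put $\alpha_3:=1-x^2$. Then:
\begin{enumerate}[(i)]
\item $\alpha_3\leq\alpha_2$;
\item for every $n$, an $n$-vertex template contains a rainbow triangle if $|G_i|>\alpha_in^2/2$ for all $i$, and in particular if $|G_i|\geq\alpha_i\binom n2+Kn$ for all $i$;
\item for every $n$, with $a=\lfloor xn\rfloor$, $b=\lfloor yn\rfloor$ and $c=n-a-b$, the template $\mathbf F(a,b,c)$ is Gallai and has at least $\alpha_i\binom n2-Kn$ edges of each colour $i$;
\item a triple $(\alpha_1',\alpha_2',\alpha_3')\in[0,1]^3$ is forcing if for each $i$ we have $\alpha_i'>\alpha_i$ or $\alpha_i'=1$, and is not forcing if for each $i$ we have $\alpha_i'<\alpha_i$ or $\alpha_i'=0$.
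\end{enumerate}
\item Suppose $(\alpha_1,\alpha_2)\in\mathcal R_2$. Then (i)--(iv) hold with $\mathbf H$ in place of $\mathbf F$ and with
\[\alpha_3:=2-\alpha_1-2\sqrt{\alpha_2}+\alpha_2,\qquad x:=\sqrt{\alpha_2},\qquad y:=\frac{1-\alpha_1}{2\sqrt{\alpha_2}}.\]
\item For all other pairs $(\alpha_1,\alpha_2)$, the triple $(\alpha_1,\alpha_2,\alpha_2)$ is not forcing.
\end{enumerate}
\end{theorem}

The difficulty lies in (a)(ii) and (b)(ii). We obtain both from one statement about sums of densities.

\begin{theorem}\label{thm:sums}
Let $x\geq\frac12$ and $y\geq z\geq0$ satisfy $x+y+z=1$. Suppose that a template satisfies
\begin{gather}
\rho_1+\rho_2+\rho_3>1+x^2+y^2+z^2,\label{eq:hyp1}\\
\rho_1+\min(\rho_2,\rho_3)>1+y^2,\label{eq:hyp2}\\
z=0\quad\text{or}\quad\rho_2+\rho_3>1+z^2.\label{eq:hyp3}
\end{gather}
Then it contains a rainbow triangle.
\end{theorem}

Theorem~\ref{thm:symmetric} follows by taking $(x,y,z)=(1-2\tau,\tau,\tau)$.

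\subsection{Further remarks}
\noindent\textbf{Ideas taken from earlier work.} Our proof uses no outside result, but its framework is due to Aharoni et al.~\cite{ADMMS} and is also used in~\cite{FMR}. In that framework one discards the pairs that have all three colours, and then partitions the vertices using a maximum matching of pairs that have two. The inequalities in our Lemma~\ref{lem:count} are those derived for minimal counterexamples in~\cite{ADMMS} and~\cite[Section 2.3]{FMR}. The linked pairs in its proof, and the fact that they force edges to be missing elsewhere, appear in~\cite[Observation 2.5 and Claim 2]{ADMMS}. Lemma~\ref{lem:common} is a form of~\cite[Lemma 2.1]{ADMMS}, which is used there to reprove Mantel's theorem. We prove it by the averaging argument behind the friendship paradox (see e.g.~\cite{CKN}). The routine facts about the regions and constructions follow~\cite{FMR}.

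\medskip
\noindent\textbf{What is simpler.} The only earlier proof of Theorem~\ref{thm:main} that we know of is the original one. Ours differs from it in three ways.
\begin{enumerate}[1.]
\item We never recolour, add or move an edge. Lemma~\ref{lem:count} is proved by a direct count, with no error terms. This replaces the successive modifications of the template in~\cite{ADMMS,FMR} and the symmetrisation lemma~\cite[Lemma 2.2]{ADMMS} on which they depend.
\item The region $\mathcal R_2$ needs no structural argument of its own. The work of~\cite[Section 2.4]{FMR} is done by the two-line case $z=0$ in Section~\ref{sec:sums}.
\item The optimisation for $\mathcal R_1'$ comes down to the identity $(3t-d)^2=8(t^2-d^2)+(t-3d)^2$. In~\cite{FMR} it takes a long calculus argument and a numerical evaluation at $8000$ points.
\end{enumerate}

\subsection{Notation}
When $i,j,k$ appear together, they denote the three colours in some order. A pair of vertices is a \emph{rainbow edge} if it has all three colours, and is \emph{bi-chromatic} if it has exactly two. The \emph{type} of a bi-chromatic edge is the colour it lacks. We regard an edge as a set of two vertices, and write $w$ for $\{w\}$.

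For $S,T\subseteq V$, not necessarily disjoint, let $e_k(S,T)$ be the number of ordered pairs $(u,v)\in S\times T$ with $uv\in G_k$, and let $e:=e_1+e_2+e_3$.

\begin{definition}[Surpluses]
For $S,T\subseteq V$, put
\[\sigma(S,T):=e(S,T)-|S||T|,\qquad \sigma_k(S,T):=e_i(S,T)+e_j(S,T)-|S||T|.\]
For the whole template, put
\[s:=\frac{\sigma(V,V)}{n^2}=\rho_1+\rho_2+\rho_3-1,\qquad s_k:=\frac{\sigma_k(V,V)}{n^2}=\rho_i+\rho_j-1.\]
\end{definition}
\noindent The functions $\sigma$ and $\sigma_k$ are symmetric, and additive over disjoint unions in each argument. Note that $\sigma_k\leq\sigma$ and $s_1+s_2+s_3=2s-1$.

\section{Densities that force a rainbow triangle}
\subsection{Preliminary remarks}
The two propositions in this subsection are needed only to pass from Theorem~\ref{thm:sums} to Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:constructions}
The templates $\mathbf F(a,b,c)$ and $\mathbf H(a,b,c)$ are Gallai. Let $x,y,z\geq0$ have sum $1$, and let $a=\lfloor xn\rfloor$, $b=\lfloor yn\rfloor$, $c=n-a-b$. Then their densities are, respectively,
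\[(x^2+y^2,\ x^2+z^2,\ 1-x^2)\qquad\text{and}\qquad(1-2xy,\ x^2,\ (1-x)^2+2xy),\]
up to errors $O(1/n)$ with an absolute implied constant.
\end{proposition}
\begin{proof}
In $\mathbf F$, edges of colours $1$ and $2$ can meet only if both lie in $A$, and $A$ spans no edge of colour $3$. In $\mathbf H$, every edge of colour $2$ lies in $A$. A vertex of $A\cup C$ sends no edge of colour $3$ to $A$, and a vertex of $B$ sends none of colour $1$. So both templates are Gallai. The densities can be read off from the definitions.
\end{proof}

\begin{proposition}\label{prop:canonical}
Let $(\alpha_1,\alpha_2)\in[0,1]^2$ satisfy $\frac49\leq\alpha_2\leq\alpha_1\leq\varphi(\sqrt{\alpha_2})$, as every pair in $\mathcal R_1$ does. Then it has exactly one canonical representation $(x,y,z)$. If $2x^2+z^2\geq1$, then $(\alpha_1,\alpha_2)\in\mathcal R_1'$.
\end{proposition}
\begin{proof}
Put $r:=\sqrt{\alpha_2}$. For a pair in $\mathcal R_1$ we have $r>0$ and $1-r^2\leq\varphi(r)$, so indeed $r\geq\frac23$.

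The continuous function $x+\sqrt{\alpha_1-x^2}+\sqrt{\alpha_2-x^2}$ exceeds $1$ at $x=\frac12$ and is at most $1$ at $x=r$. This gives existence. Suppose that $(x,y,z)$ and $(x',y',z')$ are two representations with $x<x'$. Then $z'<z$ and $(y-y')(y+y')=(x'-x)(x'+x)$. As $y+y'\leq1\leq x+x'$, we get $y-y'\geq x'-x$. Hence $x'+y'+z'<x+y+z$, a contradiction.

Finally, let $2x^2+z^2\geq1$. Then $\alpha_1+\alpha_2\geq1$. Since $z\leq\frac{1-x}2\leq y$, we have $2x^2+\frac14(1-x)^2\geq1$, which gives $x\geq1-2\tau$. Therefore $\alpha_1\geq x^2+\frac14(1-x)^2\geq(1-2\tau)^2+\tau^2=\frac{1+\tau^2}2$.
\end{proof}

\subsection{Proof strategy}
Deleting the two ends of an edge of colour $k$ from a Gallai template cannot decrease $\sigma_k(V,V)$. Once the hypotheses of Theorem~\ref{thm:sums} are written in terms of $s_1,s_2,s_3$, this lets us assume that there are no rainbow edges. We then take a maximum matching of bi-chromatic edges and add up the surpluses between its edges and the unmatched vertices. This bounds $s$ and the $s_k$ in terms of four numbers: the proportions of vertices covered by matching edges of each type, and the proportion left uncovered (Section~\ref{sec:count}). These bounds are incompatible with the hypotheses (Section~\ref{sec:sums}).

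\subsection{Counting along a maximum matching}\label{sec:count}
\begin{lemma}\label{lem:local}
Let $f$ be a pair of vertices and $w$ a vertex in a Gallai template.
\begin{enumerate}[(i)]
\item If $f\in G_k$, then $\sigma_k(f,w)\leq0$.
\item Suppose that there are no rainbow edges, that $f$ is bi-chromatic of type $k$ and that $w\notin f$. If $e_k(f,w)>0$, then $e(f,w)\leq2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $f=uv$. Part (i) is clear if $w\in f$. Otherwise at most one of $uw\in G_i$ and $vw\in G_j$ holds, and at most one of $uw\in G_j$ and $vw\in G_i$ holds.

For (ii), say $uw\in G_k$. Then $vw$ has neither colour $i$ nor colour $j$. If $vw$ has no colour, then $e(f,w)=e(u,w)\leq2$. If $vw\in G_k$, then by symmetry $uw$ also has only colour $k$, and $e(f,w)=2$.
\end{proof}

\begin{lemma}\label{lem:common}
In a graph with $L$ edges, at least $2L$ ordered pairs $(p,p')$ of vertices, with $p=p'$ allowed, have a common neighbour.
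\end{lemma}
\begin{proof}
For a non-isolated vertex $p$, the number of choices for $p'$ is at least the degree of any neighbour of $p$, and hence at least the average of these degrees. Summing over $p$ gives at least
\[\sum_{\text{edges }pq}\Bigl(\frac{\deg q}{\deg p}+\frac{\deg p}{\deg q}\Bigr)\geq2L.\qedhere\]
\end{proof}

\begin{lemma}\label{lem:count}
For every Gallai template without rainbow edges, there are reals $a_1,a_2,a_3,d\geq0$ with sum $1$ such that, for each colour $k$,
\begin{align}
s_k&\leq a_k(a_k+d),\label{eq:A}\\
s&\leq a_1(a_1+d)+a_2(a_2+d)+a_3(a_3+d),\label{eq:B}\\
s+s_i+s_j&\leq a_k^2+2a_i(a_i+d)+2a_j(a_j+d).\label{eq:C}
\end{align}
\end{lemma}
\begin{proof}
Let $M$ be a largest matching of bi-chromatic edges, and $M_k$ the set of its edges of type $k$. Every edge of $M\setminus M_k$ has colour $k$. Let $U$ be the set of vertices covered by $M$, and let $D:=V\setminus U$. Put $n_k:=2|M_k|$ and $m:=|D|$. We take $a_k:=n_k/n$ and $d:=m/n$.

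\medskip
\noindent\textbf{Step 1: two colours inside $U$.} Let $f,g\in M$. We have $\sigma_k(f,g)\leq4$ if both lie in $M_k$, and otherwise $\sigma_k(f,g)\leq0$ by Lemma~\ref{lem:local}(i). For $f=g$ the true values are $0$ and $-2$ respectively, so each of these $|U|/2$ terms saves at least $2$. Summing over ordered pairs $(f,g)$ gives
\begin{equation}\label{eq:Uk}
\sigma_k(U,U)\leq n_k^2-|U|.
\end{equation}

\noindent\textbf{Step 2: three colours inside $U$.} We show that
\begin{equation}\label{eq:U}
\sigma(U,U)\leq n_1^2+n_2^2+n_3^2-|U|.
\end{equation}
Call two edges $f\in M_k$ and $g\in M_j$ of different types \emph{linked} if $\sigma(f,g)>0$, that is, if $e(f,g)\geq5$. In that case we can write $f=uu'$ and $g=vv'$ with $e(u,g)\geq3$ and $e(f,v)\geq3$. By Lemma~\ref{lem:local}(ii) we have $e_j(u,g)=e_k(f,v)=0$, so $uv$ has no colour other than $i$. Now $e(u,g)\geq3$ forces $uv\in G_i$ and $uv'\in G_i\cap G_k$. Also $e(f,v)\leq1+2$, and $e(f,v')\leq2$ by Lemma~\ref{lem:local}(ii). So for linked $f\in M_k$ and $g\in M_j$,
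\begin{equation}\label{eq:link}
\sigma(f,g)=1,\qquad e_k(f,g)>0,\qquad\text{and}\qquad e_i(f,w)>0\ \text{ for both }w\in g.
\end{equation}

For $f,f'\in M_k$, possibly equal, let $q(f,f')\in\{0,1,2\}$ be the number of colours $j\neq k$ such that some edge of $M_j$ is linked to both $f$ and $f'$. We claim that
\begin{equation}\label{eq:same}
\sigma(f,f')\leq4-q(f,f').
\end{equation}
If $f=f'$, then $\sigma(f,f)=0$, so this holds with at least $2$ to spare. If $f\neq f'$ and $e_k(f,f')>0$, then Lemma~\ref{lem:local}(ii) gives $e(f,f')\leq2+4$, which is enough. Now let $f\neq f'$ and $e_k(f,f')=0$. If $g\in M_j$ is linked to both, then by~\eqref{eq:link} some $w\in g$ is joined to a vertex of $f$ in colour $k$ and to a vertex of $f'$ in colour $i$. Those two vertices are not joined in colour $j$, so $e_j(f,f')\leq3$. Thus each colour counted by $q(f,f')$ is missing from a pair between $f$ and $f'$. Hence $e(f,f')\leq8-q(f,f')$, which proves~\eqref{eq:same}.

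Let $L$ be the number of unordered linked pairs. They form three bipartite graphs, one between each two of $M_1,M_2,M_3$. Applying Lemma~\ref{lem:common} to each of these graphs gives $\sum q(f,f')\geq2L$, where the sum is over ordered pairs of matching edges of the same type. By~\eqref{eq:same} and the saving when $f=f'$, such pairs contribute at most $n_1^2+n_2^2+n_3^2-2L-|U|$ to $\sigma(U,U)$. By~\eqref{eq:link}, ordered pairs of different types contribute at most $2L$. This proves~\eqref{eq:U}.

\medskip
\noindent\textbf{Step 3: pairs meeting $D$.} As $M$ is largest, $D$ spans no bi-chromatic edge, so $\sigma_k(D,D)\leq\sigma(D,D)\leq0$. Let $f=uv\in M_k$. Every $w\in D$ has $e(f,w)\leq4$. Equality cannot hold for two vertices $w,w'\in D$, since we could then replace $f$ in $M$ by $uw$ and $vw'$. Hence
\begin{equation}\label{eq:D1}
\sigma_k(f,D)\leq\sigma(f,D)\leq m+1,\qquad\text{while}\qquad\sigma_i(f,D),\ \sigma_j(f,D)\leq0
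\end{equation}
by Lemma~\ref{lem:local}(i). For $w\in D$ we also have
\[(\sigma+\sigma_i+\sigma_j)(f,w)=2e(f,w)+e_k(f,w)-6.\]
This is at most $0$ if $e(f,w)\leq2$. By Lemma~\ref{lem:local}(ii), it equals $0$ if $e(f,w)=3$ and equals $2$ if $e(f,w)=4$. Therefore
\begin{equation}\label{eq:D2}
(\sigma+\sigma_i+\sigma_j)(f,D)\leq2.
\end{equation}

Now $\sigma(V,V)\leq\sigma(U,U)+2\sum_{f\in M}\sigma(f,D)$, and likewise for each $\sigma_k$. So \eqref{eq:Uk}, \eqref{eq:U}, \eqref{eq:D1} and~\eqref{eq:D2} give
\begin{align*}
n^2s_k&\leq n_k^2-|U|+n_k(m+1),\\
n^2s&\leq n_1^2+n_2^2+n_3^2-|U|+|U|(m+1),\\
n^2(s+s_i+s_j)&\leq n_k^2+2n_i^2+2n_j^2-3|U|+2n_k+2(n_i+n_j)(m+1).
\end{align*}
Since $|U|=n_1+n_2+n_3$, these imply \eqref{eq:A}, \eqref{eq:B} and~\eqref{eq:C}.
\end{proof}

\subsection{The $\mathbf F$- and $\mathbf H$-extremal regions: proof of Theorem~\ref{thm:sums}}\label{sec:sums}
\begin{proof}[Proof of Theorem~\ref{thm:sums}]
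Fix $x,y,z$, and suppose that $\mathbf G$ is a counterexample with as few vertices as possible. Put $\Sigma:=s_1+s_2+s_3=2s-1$. The hypotheses say that
\[\Sigma>2(x^2+y^2+z^2)-1,\qquad s_2,s_3>y^2,\qquad\text{and}\qquad s_1>z^2\ \text{ if }z>0.\]
In particular,
\begin{equation}\label{eq:lower}
\Sigma>(x-y)^2\ \text{ if }z=0,\qquad\qquad\Sigma>2y^2\ \text{ if }z>0.
\end{equation}
So each hypothesis is a lower bound on a quantity that is positive for $\mathbf G$.

Suppose that $f$ is a rainbow edge, and let $W:=V\setminus f$. By Lemma~\ref{lem:local}(i), for every $k$,
\[\sigma_k(W,W)=\sigma_k(V,V)-\sigma_k(f,V)-\sigma_k(f,W)\geq\sigma_k(V,V).\]
Taking $k=2$ shows that $W$ is non-empty. As $|W|<n$, each of our positive quantities increases when we pass to the template induced on $W$. That template is a smaller counterexample. Hence $\mathbf G$ has no rainbow edge, and Lemma~\ref{lem:count} applies.

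Let $a\geq b\geq c$ be the numbers $a_1,a_2,a_3$ in decreasing order. Put $Y:=b+d/2$ and $Z:=c+d/2$, so that
\[a+Y+Z=1,\qquad b(b+d)\leq Y^2,\qquad c(c+d)\leq Z^2.\]
Two of the $s_k$ exceed $y^2$, so~\eqref{eq:A} gives $Y>y$. By~\eqref{eq:B},
\begin{align}
\Sigma&\leq2(a^2+b^2+c^2)+2d(a+b+c)-(a+b+c+d)^2\notag\\
&=(a-b)^2-d^2-c(2a+2b-c)\ \leq\ (a-b)^2-d^2.\label{eq:upper}
\end{align}

\noindent\textbf{Case 1: $z=0$.} Here $0\leq a-b\leq1-2Y<1-2y=x-y$. So~\eqref{eq:upper} gives $\Sigma<(x-y)^2$, contradicting~\eqref{eq:lower}.

\medskip
\noindent\textbf{Case 2: $z>0$.} All three $s_k$ exceed $z^2$, so~\eqref{eq:A} gives $Z>z$. Thus $x-a=(Y-y)+(Z-z)>0$. Any two of the $s_k$ have sum greater than $y^2+z^2$, and $s>x^2+y^2+z^2$. Applying~\eqref{eq:C} with $a_k=a$, we get $x^2+2y^2+2z^2<a^2+2Y^2+2Z^2$. Since $Z+z\leq Y+y$, this gives
\[x^2-a^2<2(Y+y)(Y-y)+2(Z+z)(Z-z)\leq2(Y+y)(x-a),\]
and so
\begin{equation}\label{eq:last}
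x+a<2Y+2y.
\end{equation}
On the other hand, put $t:=a-b\geq0$. By \eqref{eq:lower} and~\eqref{eq:upper} we have $t^2-d^2>2y^2$. So $t>d$, and
\[(3t-d)^2=8(t^2-d^2)+(t-3d)^2>16y^2.\]
Hence $4y<3t-d$, and
\[4Y+4y<(4b+2d)+(3a-3b-d)=3a+b+d\leq2a+1\leq2a+2x.\]
This contradicts~\eqref{eq:last}.
\end{proof}

\subsection{Putting it together: proof of Theorem~\ref{thm:main}}
\begin{proof}[Proof of parts (a) and (b)]
Statement (i) is the condition $2x^2+z^2\geq1$ in part (a), and the condition $\alpha_1\geq2-2\sqrt{\alpha_2}$ in part (b). In part (b), this condition also gives $x\geq\frac12$, while $\alpha_1\geq\varphi(x)$ gives $x+y\leq1$ and $\alpha_3\leq1-x^2$. Statement (iii) now follows in both parts from Proposition~\ref{prop:constructions}.

In part (a) we have $y\geq z$ and
\[\alpha_1+\alpha_2+\alpha_3=1+x^2+y^2+z^2,\qquad\alpha_1+\alpha_3=1+y^2,\qquad\alpha_2+\alpha_3=1+z^2.\]
In part (b) we have
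\[\alpha_1+\alpha_2+\alpha_3=1+x^2+(1-x)^2,\qquad\alpha_1+\alpha_3=1+(1-x)^2.\]
As $\alpha_2\geq\alpha_3$, statement (ii) follows from Theorem~\ref{thm:sums}, applied with parameters $(x,y,z)$ in part (a) and $(x,1-x,0)$ in part (b).

For (iv), suppose first that $\alpha_i'>\alpha_i$ or $\alpha_i'=1$ for each $i$. Then $\alpha_i'\geq\alpha_i$ for each $i$, and $\min(\alpha_2',\alpha_3')>\alpha_3$ because $\alpha_3\leq\alpha_2$ and $\alpha_3<1$. So \eqref{eq:hyp1}--\eqref{eq:hyp3} hold, for the same parameters, with $\alpha_i'$ in place of $\rho_i$. A template with $|G_i|>\min\bigl(\alpha_i'n^2/2,\binom n2-1\bigr)$ for all $i$ has $\rho_i\geq\alpha_i'-1/n$. For large $n$ it therefore satisfies \eqref{eq:hyp1}--\eqref{eq:hyp3} too, and contains a rainbow triangle.

Suppose next that $\alpha_i'<\alpha_i$ or $\alpha_i'=0$ for each $i$. If $\alpha_3>0$, then $\alpha_i'<\alpha_i$ for all $i$, and the triple is not forcing by (iii). If $\alpha_3=0$, then $\alpha_3'=0$ and $\alpha_1',\alpha_2'<1$, and the templates $\mathbf F(n-1,1,0)$ show that it is not forcing.
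\end{proof}

\begin{proof}[Proof of part (c)]
Let $(\alpha_1,\alpha_2)\notin\mathcal R_1'\cup\mathcal R_2$. Note that $2-2\sqrt{\alpha_2}>\varphi(\sqrt{\alpha_2})$ exactly when $\alpha_2<\frac12$. In each case below, Proposition~\ref{prop:constructions} gives Gallai templates that exceed the thresholds for $(\alpha_1,\alpha_2,\alpha_2)$ for all large $n$.

\medskip
\noindent\textbf{Case 1: $\alpha_2<\frac14$.} In $\mathbf H(\lfloor n/2\rfloor,0,\lceil n/2\rceil)$ the first graph is complete, and the densities of the other two tend to $\frac14$.

\medskip
\noindent\textbf{Case 2: $\frac14\leq\alpha_2<\frac12$.} Here $\alpha_1<2-2\sqrt{\alpha_2}$. Choose $x$ with $\sqrt{\alpha_2}<x<1/\sqrt2$ and $\alpha_1<2-2x$, and put $y:=1-\frac1{2x}\in[0,1-x]$. The densities of $\mathbf H$ then tend to $(2-2x,x^2,x^2)$.

\medskip
\noindent\textbf{Case 3: $\alpha_2\geq\frac12$.} Here $\alpha_1<\varphi(\sqrt{\alpha_2})$. By Proposition~\ref{prop:canonical}, the pair has a canonical representation $(x,y,z)$, and $2x^2+z^2<1$, that is, $\alpha_2<1-x^2$. In particular $x<1$, so $x\geq y\geq\frac{1-x}2>0$. For small $\varepsilon>0$, the templates $\mathbf F$ with proportions $(x+\varepsilon,y-\varepsilon,z)$ have limiting densities
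\[(x+\varepsilon)^2+(y-\varepsilon)^2>\alpha_1,\qquad(x+\varepsilon)^2+z^2>\alpha_2,\qquad1-(x+\varepsilon)^2>\alpha_2.\qedhere\]
\end{proof}

\begin{thebibliography}{9}
\bibitem{ADMMS} R.~Aharoni, M.~DeVos, S.~Gonz\'alez Hermosillo de la Maza, A.~Montejano and R.~\v{S}\'amal, A rainbow version of Mantel's theorem, \emph{Advances in Combinatorics} (2020), Paper No.~2, 12~pp.

\bibitem{CKN} G.~T.~Cantwell, A.~Kirkley and M.~E.~J.~Newman, The friendship paradox in real and model networks, arXiv:2012.03991 (2020).

\bibitem{DM} A.~Diwan and D.~Mubayi, Tur\'an's theorem with colors, manuscript (2006).

\bibitem{FMR} V.~Falgas-Ravry, K.~Markstr\"om and E.~R\"aty, Rainbow variations on a theme by Mantel: extremal problems for Gallai colouring templates, arXiv:2212.07180 (2022).

\bibitem{Frankl} P.~Frankl, Graphs without rainbow triangles, arXiv:2203.07768 (2022).

\bibitem{FGH} P.~Frankl, E.~Gy\H{o}ri, Z.~He, Z.~Lv, N.~Salia, C.~Tompkins, K.~Varga and X.~Zhu, Extremal results for graphs avoiding a rainbow subgraph, arXiv:2204.07567 (2022).

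\bibitem{KSSV} P.~Keevash, M.~Saks, B.~Sudakov and J.~Verstra\"ete, Multicolour Tur\'an problems, \emph{Advances in Applied Mathematics} \textbf{33} (2004), 238--262.

\bibitem{Mantel} W.~Mantel, Problem 28, \emph{Wiskundige Opgaven} \textbf{10} (1907), 60--61.

\bibitem{SWW} W.~Sun, G.~Wang and L.~Wei, Transversal structures in graph systems: a survey, arXiv:2412.01121 (2024).
\end{thebibliography}

\end{document}
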